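# Exact Limit on the Zero-Field Minimum of a Conventional Josephson Junction: Barrier-Independent Evidence for Sign Reversal in YBCO/Pb

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the zero-field critical current of a Josephson junction can fall below its maximum when the coupling has one sign everywhere. The barrier profile and the distribution of the bias current are arbitrary, and screening is treated exactly. The limit is a universal function of one inductance, and an asymmetric two-junction SQUID attains it. A deeper minimum yields a lower bound on the coupling of reversed sign. We apply these results to the published currents of seven $c$-axis junctions between Pb and YBa$_2$Cu$_3$O$_{7-\delta}$ that each contain one twin boundary. In the absence of trapped flux, six require a sign reversal for every two-dimensional barrier profile. All seven require one if the phase varies only across the boundary.

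---

A minimum of the critical current $I_c({\bf B})$ at zero magnetic field is a standard signature of a Josephson coupling that changes sign [1]. Kouznetsov *et al.* [2] observed such minima in $c$-axis junctions between Pb and YBa$_2$Cu$_3$O$_{7-\delta}$ (YBCO) placed across one twin boundary. They inferred that the $s$-wave part of a mixed order parameter reverses there, and later in-plane experiments also found an $s$-wave admixture [3]. Their comparison with theory, however, assumed a uniform barrier without screening, and five of the seven minima were markedly shallower than it predicted. Screening was treated numerically for prescribed barriers by Kirtley, Moler, and Scalapino [4], and by Agterberg and Sigrist [5], who also accounted for the observed field asymmetry. Unequal 0 and $\pi$ regions [6] and specified arrays of point junctions [7] have been analyzed as well. Such calculations cannot exclude every barrier *without* a reversal. The distinction matters, because currents in the electrodes can imitate a $\pi$ shift [8] and other apparently intrinsic effects [9]. In this Letter, we find the exact limit on the minimum over all barriers of one sign, and use it to set lower bounds on the reversed coupling in the YBCO/Pb junctions.

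The idea is as follows. Without screening, a coupling of one sign carries its full current at $B=0$, so the ratio $\eta\equiv I_c^0/I_c^{\max}$ of the zero-field to the largest critical current is unity. With screening, the bias current winds the phase as it spreads through the electrodes. An applied field can undo this winding, and $\eta$ falls below unity. The winding at $B=0$, however, is produced by the current $I_c^0$, which is measured. A deep minimum leaves little current to produce it. We know of no earlier bound on $\eta$ that holds for all barriers and feeds.

We use the local sine-Gordon model of Refs. [4,5], divided into finitely many cells $i$. The electrodes join the cells into a connected network of inductances $\ell_{ik}>0$. Let $\Lambda$ be the largest effective inductance between two cells with the tunneling switched off. We measure all currents in units of $\Phi_0/2\pi\Lambda$. A static state at bias $x$ obeys

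$$R_i(\varphi)\equiv(A\varphi)_i+j_i\sin(\varphi_i+\theta_i)-x\rho_i=0,\tag{1}$$

where $(A\varphi)_i=\sum_k(\Lambda/\ell_{ik})(\varphi_i-\varphi_k)$. The couplings $j_i$ are arbitrary real numbers. The feed is arbitrary subject to $\rho_i\ge0$ and $\sum_i\rho_i=1$, which includes the inline, overlap, and crossed geometries of Refs. [4,5,7]. The field enters only through the offsets $\theta_i$, which vanish at $B=0$ unless stated otherwise. By Dirichlet's principle, every vector $u$ satisfies

$$(u_i-u_k)^2\le u\cdot Au.\tag{2}$$

Our inequalities use $\Lambda$ only through Eq. (2), so any upper bound may replace it.

Equation (1) makes the energy $U=\frac12\varphi\cdot A\varphi-\sum_i j_i\cos(\varphi_i+\theta_i)-x\rho\cdot\varphi$ stationary. The critical current is the supremum of the biases at which $U$ has a local minimum. We call it $x_0$ at zero field, and write $x_{\max}$ for its supremum over fields. Let $j=j^+-j^-$ be the decomposition into positive and negative parts, with totals $P$ and $N$. Since $\varphi\to\varphi+\pi$ exchanges them, we take $N\le P$. Summing Eq. (1) gives

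$$x_{\max}\le P+N.\tag{3}$$

We call a junction *conventional* if $N=0$. For such a junction, $x_M$ denotes the bias at which the vortex-free state, followed from $\varphi=0$, first loses linear stability. A slow, noise-free ramp from this state cannot switch below $x_M$, and $x_M\le x_0$.

Equations (4)–(7) state our main result. For $0<s<\pi/2$, let $\tau\in(s,\pi/2)$ solve

$$K\cot\tau=\frac{\sin\tau}{\sin s}-1,\qquad K\equiv\pi-s-\tau,\tag{4}$$

and set

$$J_0=\frac{K}{\sin\tau},\quad J_1=\frac{1-\sin s/\sin\tau}{\cos s},\quad X=K+J_1\sin s,\quad F=J_0+J_1.\tag{5}$$

These relations define a continuous, nondecreasing function $F(X)$ on $0\le X<\pi$, with $F(0)=0$. It diverges at $\pi$, and we put $F=\infty$ beyond. Values appear in Table I. *Every conventional junction obeys*

$$x_{\max}\le P\le F(x_M),\qquad\text{and hence}\qquad\eta\ge\eta_{\min}\equiv\frac{x_0}{F(x_0)}.\tag{6}$$

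*On every network, and for every $0<x_M<\pi$, a pair of point contacts attains $P=F(x_M)$. Every junction, conventional or not, obeys*

$$x_{\max}\le N+F(x_0+N).\tag{7}$$

If $x_{\max}>F(x_0)$, both signs must therefore be present, and each carries at least the value $N_{\min}$ that makes Eq. (7) an equality. For weak screening, $F=X+\frac{27}{512}X^3+\cdots$, and $N_{\min}$ tends to the elementary value $(x_{\max}-x_0)/2$.

We begin the proof with the parametrization. The difference between the two sides of the first relation in Eq. (4) decreases strictly with $\tau$. It is positive at $\tau=s$ and negative at $\tau=\pi/2$, so the root is unique and continuous in $s$. Because $J_1<\cos s/(1+\sin s)$, we have $J_1\sin s<s$, and thus

$$T\equiv\tau+X=\pi-s+J_1\sin s<\pi.$$

As $s\to\pi/2$, both $X$ and $F$ vanish. As $s\to0$, Eq. (4) forces $\tau\to0$, so that $X\to\pi$ and $F\to\infty$. Hence $X$ takes every value in $(0,\pi)$, and $F$ takes every positive value.

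We now fix $s$ and show that

$$k\csc\tau+(X-k)\csc(\tau+k)\le F\qquad(0\le k\le X).\tag{8}$$

The left side equals $X\csc\tau+h(\tau+k)$, where $h(t)=(T-t)(\csc t-\csc\tau)$. On $[\tau,T]$, the function $h$ is positive only for $\pi-\tau<t<T$. In that interval,

$$(\ln h)''=-\frac1{(T-t)^2}+\csc^2t-\frac{1-\sin\tau\sin t}{(\sin\tau-\sin t)^2}.$$

The last fraction is at least 1, since $0<\sin\tau-\sin t\le1-\sin\tau\sin t\le1$. Also, $\csc^2t<1+(\pi-t)^{-2}<1+(T-t)^{-2}$. Thus $\ln h$ is strictly concave. The point $t=\pi-s$ lies in the interval, and the definition of $J_1$ gives $h'(\pi-s)=0$, so it is the maximum. There $k=K$, and the left side of Eq. (8) equals $J_0+J_1$.

The central step is to construct a trial state for an unknown barrier. Let $j\ge0$ have total $P>0$. We claim that there are phases $\psi_i\in[\tau,T]$ and a number $\kappa>0$ such that

$$A\psi+\kappa\,j\sin\psi=X\rho,\qquad\kappa P\le F,\tag{9}$$

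where products are taken cell by cell. We use Brouwer's theorem, as is done for networks of phase oscillators [10]. Given $\psi$ in the box $\tau\le\psi_i\le T$, form the weights $q_i=j_i\sin\psi_i/\sum_kj_k\sin\psi_k$. Let $\psi'$ solve $A\psi'=X(\rho-q)$ with $\min\psi'=\tau$. Write $t=\max\psi'$ and $\delta=t-\tau$. Equation (2) gives

$$\delta^2\le\psi'\cdot A\psi'=X\sum_i(\rho_i-q_i)\psi_i'\le X\sum_iq_i(t-\psi_i')\le X\delta.\tag{10}$$

Hence $\delta\le X$, and the continuous map $\psi\mapsto\psi'$ sends the box into itself. Its fixed point satisfies the first part of Eq. (9), with

$$\kappa P=X\sum_iq_i\csc\psi_i.$$

If $\delta=0$, Eq. (8) at $k=0$ completes the claim. Otherwise define $k=X\sum_iq_i(t-\psi_i)/\delta$, so that $\delta\le k\le X$ by Eq. (10). The cosecant is convex and lies below its chord on $[\tau,t]$. Therefore

$$\kappa P\le k\csc\tau+(X-k)\csc t.$$

Since $\tau\le t\le\tau+k$, convexity also bounds $\csc t$ by the larger of $\csc\tau$ and $\csc(\tau+k)$. In either case Eq. (8) gives $\kappa P\le F$.

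To pass from the trial state to the physical one, we adapt the comparison method for convex elliptic problems [11]. Suppose that $0<\psi_i<\pi$, and that the residual $r\equiv R(\psi)$ at bias $X$ is nonnegative. Along the vortex-free branch $\varphi(x)$, the Hessian $H=A+{\rm diag}(j\cos\varphi)$ is positive definite and irreducible, with nonpositive off-diagonal elements. All elements of $H^{-1}$ are then positive, so $d\varphi/dx=H^{-1}\rho>0$. While $0\le\varphi\le\psi$, concavity of the sine gives

$$H(\psi-\varphi)\ge r+(X-x)\rho.\tag{11}$$

For $x<X$, this implies $\psi-\varphi>0$ in every cell, so the branch cannot reach $\psi$. If $x_M\le X$, the branch increases to a limit at which $H$ is positive semidefinite and singular. By the Perron–Frobenius theorem, its null vector $v$ is positive. Multiplying Eq. (11) by $v$ gives $0\ge v\cdot r+(X-x_M)\,v\cdot\rho$. We conclude that $x_M\ge X$ always, and that $x_M>X$ unless $r=0$.

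When $P>F$, the state of Eq. (9) has $\kappa<1$, and its residual $r=(1-\kappa)j\sin\psi$ is nonnegative and nonzero. Thus $x_M\le X$ implies $P\le F$.

To show that this bound is attained, choose two cells separated by the inductance $\Lambda$. Give them the couplings $J_0$ and $J_1$, feed the whole bias into the second, and set all other couplings to zero. Eliminating the other cells leaves an asymmetric SQUID [12],

$$\varphi_1=\varphi_0+J_0\sin\varphi_0,\qquad x=J_0\sin\varphi_0+J_1\sin\varphi_1.\tag{12}$$

The state $\varphi^*=(\tau,\pi-s)$ solves Eq. (12) at $x=X$, so the comparison above gives $x_M\ge X$. By Eqs. (4) and (5), its Hessian is

$$H^*=\begin{pmatrix}\sin\tau/\sin s&-1\\-1&\sin s/\sin\tau\end{pmatrix},$$

with the positive null vector $(\sin s,\sin\tau)$. For any other static state in $[0,\pi]^2$, strict concavity gives $H^*(\varphi-\varphi^*)\ge(x-X)\rho$, with strict inequality in at least one component. Multiplying by the null vector shows that $x<X$. The vortex-free branch lies in this square up to bias $X$. It must therefore end at $\varphi^*$, and $x_M=X$.

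It follows that $F$ is the largest total coupling of any conventional junction with $x_M\le X$. In particular, $F$ depends on $s$ only through $X$ and is nondecreasing in $X$. It is continuous because its range has no gaps. This proves Eq. (6). The divergence of $F$ also shows that no bound on $P$ in terms of $x_M$ exists for $x_M\ge\pi$.

The same SQUID has $x_{\max}=P$. Indeed, a flux with $\theta_0-\theta_1=J_0\sin\chi$ supports a stable state in which both junction phases equal $\chi<\pi/2$, at bias $P\sin\chi$. Moreover, if $J_0\le1$, the first relation in Eq. (12) maps each of $[0,\pi]$ and $[-\pi,0]$ into itself. All states with positive bias then lie in $[0,\pi]^2$ modulo $2\pi$, so $x_0=x_M$ and $\eta=\eta_{\min}$. Implicit differentiation of Eq. (4) shows that $\tau$ increases with $s$, so $J_0$ decreases, and $J_0=0.952$ at $s=0.9$. Thus $\eta_{\min}$ is attained for all $0<x_0\le1.16$. At larger currents, our claim of optimality refers to $x_M$, because other branches can survive to higher bias.

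For couplings of both signs we need one standard fact [11]. Suppose that $\varphi^-<\varphi^+$ and $R(\varphi^-)\le0\le R(\varphi^+)$, and that neither is a solution. Then $U$ has a local minimum between them. To see this, minimize $U$ over the box $\varphi^-\le\varphi\le\varphi^+$. If the minimizer has $\varphi_i=\varphi_i^+$, then

$$0\ge R_i(\varphi)=R_i(\varphi^+)+\sum_k\frac{\Lambda}{\ell_{ik}}(\varphi_k^+-\varphi_k).$$

Every term on the right must vanish. The contact spreads through the connected network and makes $\varphi^+$ a solution, contrary to assumption. The lower faces are excluded in the same way, so the minimizer is interior.

Now take any $x>0$ with $P>F(x+N)$. Apply Eq. (9) to the couplings $j^+$, with $X=x+N$ and the feed $(x\rho+j^-)/X$. For the actual junction at bias $x$,

$$R(\psi)=(1-\kappa)j^+\sin\psi+j^-(1-\sin\psi)\ge0,\qquad R(0)=-x\rho\le0,$$

and neither residual is zero. A stable state therefore exists, and $x\le x_0$. Continuity of $F$ gives $P\le F(x_0+N)$, which together with Eq. (3) proves Eq. (7).

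To use these results we need $\Lambda$. The inductance per square is $\mu_0d$, where $d$ is the magnetic thickness. If the phase varies only along the length $L$ of a strip of width $W$, as in Ref. [4], then $\Lambda\le\mu_0dL/W$ for any cell size. In two dimensions, current may crowd into small spots. For a square grid of $m\times n$ cells with $m\ge n$, we find

$$\Lambda\le\mu_0d\left(\frac43\ln n+\frac mn-0.89\right).\tag{13}$$

To derive this, write the inductance between two cells as $\mu_0d$ times the time integral of $E_{ii}+E_{kk}-2E_{ik}$, where $E$ is the heat kernel of the grid. This kernel is a product of kernels for two chains. For a chain of $m$ sites the kernel is $w(p-p')+w(p+p'-1)$, where $w$, the kernel of a ring of $2m$ sites, decreases with distance. Its diagonal elements are thus largest at an end, and its smallest element connects the two ends. Opposite corners of the grid therefore maximize the inductance.

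Thomson's principle bounds the corner-to-corner inductance by the energy of any unit flow. We use the Pólya-urn flow [13]. For $l=1,\dots,n-1$, the site $(p,p')$ with $p+p'=l-1$ sends the currents $(p+1)/[l(l+1)]$ and $(p'+1)/[l(l+1)]$ to $(p+1,p')$ and $(p,p'+1)$. Each diagonal then carries a uniform current, and step $l$ costs $\frac13[1/l+1/(l+1)]$. We use this flow at both corners and join the two parts by $m-n$ parallel steps, each costing $1/n$. The sum gives Eq. (13), because $\sum_{l\le n}1/l\le\ln n+0.578+1/(2n)$.

Table II applies the bounds to the currents reported in Ref. [2], taken at face value. That work quotes $L/\lambda_J\approx1.2$ for junction SD3 and $1.5$ for B1, where $\lambda_J$ is the Josephson penetration depth. With the current density $I_c^{\max}/LW$, these ratios correspond to $\mu_0d=0.264$ and $0.358$ pH. A larger current density would lower both estimates. We use 0.27 pH for the SD series and 0.36 pH for the B series. We take cells of side $0.2\ \mu$m, comparable to $d$, the scale below which the local model ceases to apply. This choice enters Eq. (13) only logarithmically.

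Six of the seven twin-boundary junctions have $\eta<\eta_{\min}$, even though we allow the coupling and the feed to be concentrated anywhere on the grid. For B3, a conventional junction would have $\eta>0.99$, whereas the measured value is 0.27. Each sign must carry at least $13.7\ \mu$A, more than the entire zero-field critical current. The violation persists if $\Lambda$ is increased by a factor of 1.2 for SD1 and SD3, 1.7 for SD2, 2.8 for B2a, and 26 for B3. For SD4 it is independent of $\Lambda$. Junction B1 has $x_0>\pi$, so the two-dimensional test is inconclusive. In the strip model it has $\eta_{\min}>0.92$, compared with the measured 0.50. The single-domain junction B2b requires no reversed coupling. None of these statements uses the position of the twin boundary, so they are unaffected by the disagreement with the uniform model.

Could a stray phase take the place of the sign reversal? A residual field, a field from the leads that the feed $\rho$ does not describe, or a trapped vortex [14] would leave nonzero offsets at $B=0$. Let $j\ge0$, and let the offsets span an interval of length $\Theta$ at the critical bias. Then

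$$\Theta\ge2\arccos\eta-x_0.\tag{14}$$

This is trivial if $x_0+\Theta\ge\pi$. Otherwise take $x>0$ with $x+\Theta<\pi$, and solve $A\psi=x(\rho-j/P)$. The estimate in Eq. (10) shows that $\psi$ spans at most $x$. Choose its additive constant so that every $\psi_i+\theta_i$ lies within $(x+\Theta)/2$ of $\pi/2$. If $P\cos[(x+\Theta)/2]>x$, then $R(\psi)$ is nonnegative and nonzero. The constant state $-\max\theta$ lies below $\psi$, and its residual is nonpositive and nonzero. A stable state thus exists at bias $x$. Letting $x$ decrease to $x_0$, we must have $\cos[(x_0+\Theta)/2]\le x_0/P\le\eta$, which is Eq. (14). The stray phase would have to span more than $68^\circ$ in B2a and $140^\circ$ in B3.

A vortex lying along the boundary could supply a step of this size, but its value is then constrained for any barrier. Consider the unscreened limit, in which $I_c=|\sum_ij_ie^{i\theta_i}|$. Let $j\ge0$, with a phase step $\alpha$ at the boundary. Apply a field along the boundary, with flux $0<\Phi<\Phi_0/2$ through the junction, and define

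$$D=I_c^2(-\Phi)-I_c^2(\Phi),\qquad S=I_c^2(\Phi)+I_c^2(-\Phi)-2I_c^2(0).$$

A pair of cells on opposite sides of the boundary acquires a field-induced phase difference $\beta_{ik}\in(0,2\pi\Phi/\Phi_0]$. Pairs on the same side cancel from $D$ and can only lower $S$. Summing over opposite pairs,

$$D=4\sin\alpha\sum j_ij_k\sin\beta_{ik},\qquad S\le-4\cos\alpha\sum j_ij_k(1-\cos\beta_{ik}).$$

Since $1-\cos\beta=\sin\beta\tan(\beta/2)$, a rise $S>0$ implies

$$\cos\alpha<0,\qquad|\tan\alpha|\le\frac{|D|}{S}\tan\frac{\pi\Phi}{\Phi_0}.\tag{15}$$

A symmetric rise from zero field therefore forces $\alpha=\pi$. A vortex that happens to produce exactly this step cannot be distinguished from a sign reversal by a single pattern. Its exclusion still rests on the reproducibility reported in Ref. [2]. Likewise, it is the angular dependence and the single-domain control in that experiment that locate the reversal at the twin boundary. Our bounds concern the Josephson coupling and do not measure the ratio of the $s$- and $d$-wave gaps.

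In conclusion, the total coupling of a conventional junction is limited by a universal function of its zero-field current and its inductance, and an asymmetric SQUID reaches the limit. Six of the YBCO/Pb twin-boundary junctions exceed it for every two-dimensional barrier and feed, and the seventh exceeds it in the strip model. In the absence of stray phases, nonuniformity and screening together cannot explain their minima. The data then require couplings of both signs, with the minimum magnitudes listed in Table II.

---

**TABLE I.** The limiting function from Eqs. (4) and (5). The last column is $\eta_{\min}$ at $x_0=X$.

| $s$ | $\tau$ | $X$ | $F$ | $X/F$ |
|---|---|---|---|---|
| 1.2 | 1.443 | 0.654 | 0.669 | 0.977 |
| 0.9 | 1.320 | 1.163 | 1.260 | 0.923 |
| 0.7 | 1.215 | 1.490 | 1.717 | 0.868 |
| 0.6 | 1.152 | 1.651 | 1.984 | 0.832 |
| 0.4 | 0.991 | 1.977 | 2.674 | 0.739 |
| 0.3 | 0.882 | 2.150 | 3.184 | 0.675 |
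| 0.15 | 0.652 | 2.453 | 4.616 | 0.531 |
| 0.1 | 0.541 | 2.581 | 5.664 | 0.456 |
| 0.05 | 0.389 | 2.746 | 7.99 | 0.344 |
| 0.015 | 0.216 | 2.925 | 14.5 | 0.201 |

**TABLE II.** Dimensions, currents, and $\eta$ from Ref. [2], with the two-dimensional bound on $\Lambda$ from Eq. (13) and the resulting $x_0$ and $\eta_{\min}$. The last two columns give the least coupling of each sign, from Eq. (7), in the two-dimensional and strip models. Lower bounds are rounded down. A dash means that $x_0\ge\pi$ and no bound follows.

| | $L\times W$ ($\mu$m) | $I_c^0$ ($\mu$A) | $I_c^{\max}$ ($\mu$A) | $\eta$ | $\Lambda$ (pH) | $x_0$ | $\eta_{\min}$ | $N_{\min}$, 2D ($\mu$A) | $N_{\min}$, strip ($\mu$A) |
|---|---|---|---|---|---|---|---|---|---|
| SD1 | 250×445 | 226 | 396 | 0.57 | 2.81 | 1.93 | 0.75 | 25 | 84 |
| SD2 | 150×330 | 193 | 815 | 0.24 | 2.74 | 1.61 | 0.84 | 117 | 310 |
| SD3 | 250×280 | 300 | 2010 | 0.15 | 2.63 | 2.40 | 0.56 | 65 | 830 |
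| SD4 | 250×350 | 0 | 28 | 0 | 2.71 | 0 | 1 | 13.9 | 13.9 |
| B1 | 240×180 | 780 | 1550 | 0.50 | 3.43 | 8.13 | – | – | 290 |
| B2a | 175×240 | 82 | 158 | 0.52 | 3.43 | 0.85 | 0.95 | 32 | 37.9 |
| B2b | 180×250 | 300 | 300 | 1.00 | 3.45 | 3.14 | – | – | 0 |
| B3 | 160×250 | 10 | 37.6 | 0.27 | 3.46 | 0.11 | 0.99 | 13.7 | 13.7 |

---

[1] D. A. Wollman, D. J. Van Harlingen, J. Giapintzakis, and D. M. Ginsberg, Phys. Rev. Lett. **74**, 797 (1995); D. J. Van Harlingen, Rev. Mod. Phys. **67**, 515 (1995).

[2] K. A. Kouznetsov *et al.*, Phys. Rev. Lett. **79**, 3050 (1997). We use Table I of cond-mat/9705283.

[3] H. J. H. Smilde *et al.*, Phys. Rev. Lett. **95**, 257001 (2005); J. R. Kirtley *et al.*, Nature Phys. **2**, 190 (2006).

[4] J. R. Kirtley, K. A. Moler, and D. J. Scalapino, Phys. Rev. B **56**, 886 (1997); cond-mat/9703067.

[5] D. F. Agterberg and M. Sigrist, Phys. Rev. Lett. **80**, 2689 (1998); cond-mat/9711157.

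[6] M. Kemmler *et al.*, arXiv:0910.5907.

[7] J.-G. Caputo and L. Loukitch, math-ph/0607018.

[8] T. Gaber *et al.*, cond-mat/0408214; V. G. Kogan and R. G. Mints, arXiv:1410.1088.

[9] N. Satchell, A. Sapkota, P. Sedai, K. Lorenzen, and J. Gomez, arXiv:2611.13157.

[10] A. Jadbabaie, N. Motee, and M. Barahona, math/0504419; F. Dörfler and F. Bullo, arXiv:1209.1335.

[11] D. H. Sattinger, Indiana Univ. Math. J. **21**, 979 (1972); M. G. Crandall and P. H. Rabinowitz, Arch. Ration. Mech. Anal. **58**, 207 (1975). The finite-dimensional forms that we need are proved in the text.

[12] T. A. Fulton, L. N. Dunkleberger, and R. C. Dynes, Phys. Rev. B **6**, 855 (1972).

[13] D. A. Levin, Y. Peres, and E. L. Wilmer, *Markov Chains and Mixing Times* (American Mathematical Society, Providence, 2009), Chap. 9.

[14] T. Golod, A. Rydh, and V. M. Krasnov, Phys. Rev. Lett. **104**, 227003 (2010); V. G. Kogan and R. G. Mints, arXiv:1403.3761.
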